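\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hcentering,vcentering,total={5.9in,8.4in}]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\mathcal{PA}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SO}{\operatorname{SO}}

\title[Bi-contact structures with isotopic contact structures]{Non-homotopic bi-contact structures with isotopic contact structures on closed $3$-manifolds}
\author{Claude}
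\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bi-contact structure on a closed $3$-manifold is not determined, up to homotopy, by the isotopy classes of its two contact structures. This answers a question of Hozoori. Whenever one of the two contact structures is overtwisted, infinitely many homotopy classes share the same isotopy classes and the same formal class. Hence the $1$-parametric $h$-principle for overtwisted bi-contact structures fails on every closed oriented $3$-manifold. The classes are distinguished by a signed count of invariant tori of the associated projectively Anosov flow. The same count gives tight examples on the $3$-torus and obstructs deformations to Anosov flows.
\end{abstract}

\maketitle

\section{Introduction}

Bi-contact structures were introduced by Mitsumatsu \cite{Mit} and Eliashberg-Thurston \cite{ET}, who showed that they correspond to projectively Anosov flows. Their existence is a flexible problem in the overtwisted case. Indeed, Asaoka-Dufraine-Noda \cite{ADN} proved that a positive and a negative overtwisted contact structure can be made transverse as soon as they are homotopic as plane fields and have zero Euler class. Much less is known about uniqueness. Hozoori \cite[Section 7]{Hoz} asked whether two bi-contact structures must be homotopic if their positive contact structures are isotopic and their negative contact structures are isotopic. For bi-contact structures that support Anosov flows, the relation between the flow and its contact structures has been studied by Bowden-Massoni and Bowden-Colin \cite{BM,BC}. Beyond the Anosov case there are many constructions, such as those of Noda, Bonatti-Bowden-Potrie and Hozoori \cite{Noda,BBP,HozPlugs}. However, as far as we know, the only homotopy invariants in use have been the formal class and the isotopy classes of the two contact structures.

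Here we answer Hozoori's question in the negative on every closed oriented $3$-manifold. Our method combines a new homotopy invariant of projectively Anosov flows with a local modification that changes this invariant but is invisible to Eliashberg's classification of overtwisted contact structures \cite{El89}.

\subsection{Main result}
Let $M$ be a closed connected oriented $3$-manifold. A \emph{bi-contact structure} is a pair $(\xi_-,\xi_+)$ of everywhere transverse cooriented contact structures, negative and positive respectively. Two bi-contact structures are \emph{homotopic} if they are joined by a path of bi-contact structures. They are \emph{formally homotopic} if they are joined by a path of pairs of transverse cooriented plane fields. Thus a formal class is a homotopy class of positive framings of $M$.

\begin{theorem}\label{thm:main}
Let $(\xi^0_-,\xi^0_+)$ be a bi-contact structure on $M$. There are bi-contact structures $(\xi^k_-,\xi^k_+)$, $k\geq 1$, such that
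\begin{enumerate}[label=(\roman*)]
\item each $(\xi^k_-,\xi^k_+)$ is formally homotopic to $(\xi^0_-,\xi^0_+)$, and $\xi^k_-$ is isotopic to $\xi^0_-$;
\item the contact structures $\xi^k_+$, $k\geq1$, have a common overtwisted disk and are pairwise isotopic, and they are isotopic to $\xi^0_+$ if the latter is overtwisted;
\item no two of the bi-contact structures $(\xi^k_-,\xi^k_+)$, $k\geq 0$, are homotopic, even after applying a diffeomorphism of $M$ to one of them.
\end{enumerate}
\end{theorem}

The flow tangent to $\xi_-\cap\xi_+$ preserves a continuous plane field $E^u$. The proof rests on counting the \emph{dead ends} of $E^u$, that is, the compact regions bounded by tori tangent to $E^u$ that no positive transversal can leave. These tori need not be normally hyperbolic, and they may appear or disappear along a homotopy. We attach to each dead end an index, read off from finitely many closed orbits on its boundary, and prove that the sum of the indices in each isotopy class is a homotopy invariant. This is Theorem \ref{thm:count}.

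To change the count we create an attracting closed orbit and replace a neighborhood of it by an explicit $\NS^1$-invariant plug. The plug adds exactly one torus tangent to $E^u$, of index $-1$. It preserves the formal class and the isotopy class of $\xi_-$, and it makes $\xi_+$ overtwisted. See Theorem \ref{thm:insertion}.

Together with the existence results of \cite{ADN}, Theorem \ref{thm:main} gives the following.

\begin{corollary}\label{cor:formal}
Every formal class on every closed connected oriented $3$-manifold contains infinitely many pairwise non-homotopic bi-contact structures whose positive contact structures are overtwisted and isotopic, and whose negative contact structures are overtwisted and isotopic.
\end{corollary}

\begin{remark}
The closest precedent of our invariant is due to Asaoka \cite{Asaoka}. He obtained homotopy invariants of projectively Anosov \emph{diffeomorphisms} of $\T^2$ from the topology of the space of circles tangent to an invariant line field. Our count may be viewed as a numerical counterpart for flows on arbitrary $3$-manifolds, in the spirit of Fuller's index for closed orbits \cite{Fuller}.
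\end{remark}

\begin{remark}
The roles of $\xi_-$ and $\xi_+$ are exchanged by reversing the orientation of $M$. A pair of plane fields has at most four coorientations, so infinitely many classes remain if coorientations are forgotten. Our examples are not Anosov, and we make no claim about Hozoori's question restricted to Anosov flows.
\end{remark}

\subsection{Tight bi-contact structures on the $3$-torus}
The answer remains negative when both contact structures are tight.

\begin{corollary}\label{cor:tight}
For every $N$ there are $N$ pairwise non-homotopic bi-contact structures on $\T^3$ which are formally homotopic, whose positive contact structures are tight and isotopic, and whose negative contact structures are tight and equal.
\end{corollary}

\subsection{Deformations to Anosov flows}
Anosov flows have no dead ends, so a nonzero count prevents a projectively Anosov flow from being deformed into one. The count has no cancellations in the following partially hyperbolic situation. The notation is recalled in Section \ref{sec:prelim}.

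\begin{corollary}\label{cor:anosov}
Let $X$ be a vector field supported by a bi-contact structure on $M$. Assume that $N^s$ is uniformly contracted and some separating torus is tangent to $E^u$, or that $N^u$ is uniformly expanded and some separating torus is tangent to $E^s$. Then $X$ is not homotopic to an Anosov vector field through projectively Anosov ones.
\end{corollary}

\begin{remark}
Hozoori \cite{HozPlugs} builds projectively Anosov flows by doubling a bi-contact plug along invariant tori, and conjectures that they cannot be deformed into Anosov flows. Corollary \ref{cor:anosov} confirms this for the doubles of cooriented attracting partially hyperbolic plugs with connected boundary. It does not cover the other cases.
\end{remark}

\subsection{Further questions}
The families in Corollary \ref{cor:tight} are finite, and the infinite families in Theorem \ref{thm:main} always involve an overtwisted contact structure.

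\begin{question}
Can infinitely many homotopy classes of bi-contact structures share a pair of isotopy classes of tight contact structures?
\end{question}

Reversing time in Theorem \ref{thm:count} gives a second count, associated with $E^s$.

\begin{question}
Are overtwisted bi-contact structures classified by the formal class together with these two counts?
\end{question}

\subsection{Outline}
Section \ref{sec:prelim} collects the background from dynamics and contact topology. In Section \ref{sec:count} we define the count of dead ends and prove its invariance. Section \ref{sec:create} contains the construction of the plug. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollaries \ref{cor:formal}, \ref{cor:tight} and \ref{cor:anosov} in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the dictionary between bi-contact structures and projectively Anosov flows. We then state the results on generic flows and invariant manifolds that we need, and record two facts about $\NS^1$-invariant contact structures.

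\subsection{Projectively Anosov flows}
Let $X$ be a nonsingular $C^1$ vector field on $M$ with flow $\phi^t$, and let $N=TM/\langle X\rangle$. We call $X$ \emph{projectively Anosov} if there are a continuous invariant splitting into line bundles $N=N^s\oplus N^u$ and constants $C,\kappa>0$ such that, at every point,
\begin{equation}\label{eq:dom}
\|\phi^t_*|_{N^s}\|\leq Ce^{-\kappa t}\,\|\phi^t_*|_{N^u}\|\qquad\text{for all }t\geq0.
\end{equation}
The preimages of $N^s$ and $N^u$ in $TM$ are plane fields $E^s$ and $E^u$. We use the following standard properties of dominated splittings; see \cite[Appendix B]{BDV}.
\begin{enumerate}[label=(P\arabic*)]
\item The condition is $C^1$-open, and $E^s,E^u$ vary continuously with $X$.
\item The plane $E^u(p)$ depends only on the flow near the backward orbit of $p$, and $E^s(p)$ only on the flow near its forward orbit.
\item Lines of $N$ that are uniformly transverse to $N^s$ converge uniformly to $N^u$ under the forward flow. Hence a closed invariant $C^1$ surface transverse to $E^s$ is tangent to $E^u$.
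\end{enumerate}
We denote by $\PA(M)$ the space of projectively Anosov vector fields together with a coorientation of $E^u$, with the $C^1$ topology.

A bi-contact structure $\xi_\pm=\ker\alpha_\pm$ \emph{supports} $X$ if $\iota_X\Omega=\alpha_+\wedge\alpha_-$ for some positive volume form $\Omega$. In a flow box, a plane field containing $X$ is a path of line fields on a transversal, and it is contact exactly when these lines turn with nonzero speed. The planes $\xi_-$ and $\xi_+$ turn in opposite directions. They cut the projectivization of $N$ into two arcs. One of them, the \emph{unstable cone}, is mapped strictly into itself by the forward flow. The other is the \emph{stable cone}.

\begin{theorem}[Mitsumatsu, Eliashberg-Thurston, Hozoori \cite{Mit,ET,Hoz}]\label{thm:dictionary}
A vector field supported by a bi-contact structure on $M$ is projectively Anosov, with $N^u$ and $N^s$ in the interiors of the unstable and stable cones. Up to the choice of coorientations, any two bi-contact structures supporting the same vector field are homotopic through supporting ones.
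\end{theorem}

In particular $E^u=\ker(\alpha_++f\alpha_-)$ for a unique continuous function $f$, and we coorient $E^u$ by this form. A homotopy of bi-contact structures thus gives a path in $\PA(M)$.

If $X'$ is smooth and $C^1$-close to a supported field $X$, then $X'$ is supported by a nearby, hence homotopic, bi-contact structure. Indeed, fix a $1$-form $\tau$ with $\tau(X)=1$ and use the forms $\alpha_\pm-\frac{\alpha_\pm(X')}{\tau(X')}\tau$.

\subsection{Generic flows and invariant manifolds}
We call a nonsingular vector field \emph{tame} if each closed orbit $\gamma$ is an isolated fixed point of its first return map. We write $i(\gamma)$ for the fixed point index. When the eigenvalues are positive, it equals $-1$ for a saddle and $+1$ for a sink or a source.

\begin{theorem}[Kupka-Smale, Sotomayor \cite{PdM,Soto}]\label{thm:generic}
All closed orbits of a generic smooth nonsingular vector field on $M$ are hyperbolic. In a generic one-parameter family of sufficiently differentiable nonsingular vector fields, every closed orbit whose first return map has eigenvalue $1$ is a nondegenerate saddle-node. In particular, every path of nonsingular $C^1$ vector fields can be $C^1$-approximated by a path of tame ones.
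\end{theorem}

\begin{theorem}[Hirsch-Pugh-Shub \cite{HPS}]\label{thm:HPS}\hfill
\begin{enumerate}[label=(\alph*)]
\item Let $p$ be a fixed point of a $C^1$ local diffeomorphism $G$ of a surface, with eigenvalues $0<\rho^s<\rho^u$ and $\rho^u>1$. Fix $\rho$ with $\max\{1,\rho^s\}<\rho<\rho^u$. The points whose backward iterates stay near $p$ and approach $p$ faster than $\rho^{-n}$ form a $C^1$ arc tangent to the $\rho^u$-eigenline. This \emph{local strong unstable manifold} has locally uniform size and varies $C^1$-continuously with $(G,p)$.
\item Let $T$ be a closed invariant $C^1$ surface of a $C^1$ vector field. Suppose that $T$ is \emph{normally attracting}: its normal bundle is uniformly contracted, and more strongly than any tangent vector. Then $T$ has a neighborhood $V$ such that every $C^1$-close vector field has an invariant $C^1$ surface, $C^1$-close to $T$, that contains all points whose backward orbit stays in $V$.
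\end{enumerate}
\end{theorem}

\subsection{Invariant contact structures}
Let $z$ be the coordinate on $\NS^1=\R/\Z$. An $\NS^1$-invariant plane field on $\R^2\times\NS^1$ has the form $\ker(g\,dz+\beta)$, with $g$ a function and $\beta$ a $1$-form on $\R^2$. It is contact if and only if $g\,d\beta+\beta\wedge dg$ is an area form. In that case the \emph{dividing set} $\Gamma=\{g=0\}$ is a smooth curve. The following facts go back to Lutz and Giroux \cite{Lutz,Giroux}.

\begin{lemma}\label{lem:invariant}\hfill
\begin{enumerate}[label=(\alph*)]
\item Two invariant contact structures that agree outside a compact set, and whose dividing sets each consist of one line, are isotopic with compact support.
\item If $\Gamma$ consists of a line $\Gamma_0$ and finitely many circles, at least one, then the complement of $\Gamma_0\times\NS^1$ is overtwisted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After a compactly supported isotopy of $\R^2$ the dividing sets coincide. After rescaling one of the forms so do the functions $g$. The contact condition is then convex in $\beta$, and we apply Gray stability.

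(b) Let $\Delta$ be the disk bounded by an innermost circle of $\Gamma$, and let $Q$ be the component of $\R^2\setminus\Gamma$ adjacent to it from outside. The area form $d(\beta/g)=(g\,d\beta+\beta\wedge dg)/g^2$ on $Q$ has infinite area near each point of $\partial Q$. Orient the plane by it, and consider simple closed curves $\ell\subset Q$ parallel to $\partial\Delta$. By Stokes' theorem, $\int_\ell\beta/g\to-\infty$ as $\ell$ approaches $\partial\Delta$. The integral becomes positive when an arc of $\ell$ is pushed close enough to another component of $\partial Q$. Hence it vanishes for some $\ell$.

This curve lifts to a Legendrian knot, which bounds a graph over the disk enclosed by $\ell$. The field $\partial_z$ is transverse to the graph, and it is transverse to the contact planes along the knot. So we have an unknot with Thurston-Bennequin number $0$ in the complement of $\Gamma_0\times\NS^1$. This is impossible in a tight manifold \cite{El92}.
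\end{proof}

\section{Counting invariant tori}\label{sec:count}

In this section we construct the homotopy invariant. We first prove that dead ends form a compact family. We then define their index and show that it is conserved under perturbation.

\subsection{Dead ends}

\begin{definition}
Let $X\in\PA(M)$. A \emph{$u$-torus} is a closed connected embedded $C^1$ surface tangent to $E^u$. A \emph{dead end} is a compact $C^1$ submanifold $A\subset M$ of codimension $0$ such that $\partial A$ is a nonempty union of $u$-tori, along which the coorientation of $E^u$ points into $A$.
\end{definition}

A $u$-torus is orientable and tangent to $X$, so it is an invariant torus.

\begin{lemma}\label{lem:compact}
Let $X_n\to X$ in $\PA(M)$ and let $A_n$ be a dead end of $X_n$. Then a subsequence of $A_n$ converges in the $C^1$ topology to a dead end of $X$.
\end{lemma}

\begin{proof}
We may assume that $\partial A_n$ converges in the Hausdorff metric to a nonempty compact set $S$. Fix $p\in S$. By (P1) there are coordinates $(q,r)\in D^2\times[-1,1]$ centered at $p$, with $D^2$ the unit disk, such that for large $n$ the cooriented unstable plane field of $X_n$ is $\ker(dr-\vartheta_n)$. Here $\vartheta_n(q,r)$ is a covector on $D^2$ of norm at most $1/4$, and $\vartheta_n$ converges uniformly.

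An upward vertical segment can cross $\partial A_n$ only by entering $A_n$, so it crosses at most once. Thus in this box $\partial A_n$ is the graph of a function $w_n$ with
\[
dw_n=\vartheta_n(q,w_n(q)).
\]
The graph passes close to the origin, and the slope bound keeps it away from $r=\pm1$. Hence $w_n$ is defined on all of $D^2$, and $A_n$ is the region above the graph. By the Arzel\`a-Ascoli theorem a subsequence of $w_n$ converges uniformly. By the equation it converges in $C^1$.

Finitely many such boxes cover $S$. So $S$ is a closed embedded $C^1$ surface tangent to $E^u$, and $\partial A_n$ is a $C^1$-small graph over it. It follows that $A_n$ converges to a dead end bounded by $S$.
\end{proof}

\subsection{The index of a torus}
For an ergodic invariant probability measure $\mu$, let $\lambda^s(\mu)$ and $\lambda^u(\mu)$ be the Lyapunov exponents of $N^s$ and $N^u$. By \eqref{eq:dom}, $\lambda^u(\mu)\geq\lambda^s(\mu)+\kappa$. If $\mu$ is carried by a $u$-torus $T$, the exponents tangent to $T$ are $0$ and $\lambda^u(\mu)$, and the normal exponent is $\lambda^s(\mu)$. We call a closed orbit in $T$ \emph{critical} if its normal exponent is nonnegative.

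\begin{lemma}\label{lem:critical}
A $u$-torus $T$ contains finitely many critical orbits. Every ergodic measure $\mu$ on $T$ with $\lambda^s(\mu)\geq0$ is carried by one of them.
\end{lemma}

\begin{proof}
Such a measure has $\lambda^u(\mu)\geq\kappa$. Let $p_0\in T$ be a $\mu$-typical point. The function $\log\|\phi^{-t}_*|_{N^u(p_0)}\|+\kappa t/2$ tends to $-\infty$ as $t\to+\infty$, so it has a maximum at some $t_0\geq0$. The point $p=\phi^{-t_0}(p_0)$ then satisfies
\[
\|\phi^{-t}_*|_{N^u(p)}\|\leq e^{-\kappa t/2}\qquad\text{for all }t\geq0.
\]
Recall that $N^u=TT/\langle X\rangle$ along $T$. By uniform continuity of the derivative, the backward holonomy in $T$ contracts exponentially a transverse arc centered at $p$, whose length depends only on $X$ and $T$.

The point $p$ is backward recurrent, so a late enough return maps this arc into itself by a contraction. Hence the whole arc is backward asymptotic to a closed orbit. Since $p$ is typical, this orbit carries $\mu$ and contains $p$. The orbit is critical. Finally, the points $p$ obtained from different critical orbits are a definite distance apart, because their arcs are asymptotic to different orbits. So there are finitely many of them.
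\end{proof}

\begin{definition}
Let $X\in\PA(M)$ be tame. The \emph{indices} of a $u$-torus $T$ and of a dead end $A$ are
\[
\ind T=\prod_{\gamma\subset T\text{ critical}}\bigl(-i(\gamma)\bigr),\qquad \ind A=\prod_{T\subset\partial A}\ind T.
\]
\end{definition}

All return maps have positive eigenvalues, since $M$ is oriented and $E^u$ is cooriented. So if the closed orbits in $T$ are hyperbolic, then $\ind T=(-1)^m$, where $m$ is the number of sources in $T$.

\begin{proposition}\label{prop:local}
Let $T$ be a $u$-torus of a tame field $X_0\in\PA(M)$, and let $\mathcal V$ be a sufficiently small $C^1$-neighborhood of $T$ in the space of surfaces. Then $T$ is the only $u$-torus of $X_0$ in $\mathcal V$. Every tame $X$ close enough to $X_0$ has finitely many $u$-tori in $\mathcal V$, and their indices add up to $\ind T$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be the critical orbits in $T$. Choose small transverse disks $\Sigma_j$ in which $\gamma_j$ is the only fixed point of the return map. For $X$ near $X_0$, let $\mathcal O_j(X)$ be the set of closed orbits given by the fixed points of the return map of $X$ in $\Sigma_j$. These orbits tend to $\gamma_j$ as $X\to X_0$. For tame $X$ the set $\mathcal O_j(X)$ is finite and
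\begin{equation}\label{eq:fix}
\sum_{\gamma\in\mathcal O_j(X)}i(\gamma)=i(\gamma_j).
\end{equation}
We will identify the $u$-tori of $X$ in $\mathcal V$ with the elements of $\prod_j\mathcal O_j(X)$.

\emph{An auxiliary vector field.} Choose smooth coordinates $(q,r)\in\T^2\times(-1,1)$ near $T$ in which $T$ is a $C^1$ graph over $\T^2$. Theorem \ref{thm:HPS}(a) applies to $\gamma_j$. So each $\gamma_j'\in\mathcal O_j(X)$ has a local strong unstable manifold $W(\gamma_j')$, which we take to be a backward invariant $C^1$ annulus. We have $W(\gamma_j)\subset T$, since $T\cap\Sigma_j$ is an invariant $C^1$ arc tangent to the strong eigenline. We take these annuli so thin that their projections to $\T^2$ are disjoint for different $j$.

Fix a much thinner closed annulus $B_j\subset\T^2$ around the projection of $\gamma_j$. Fix also a smooth function $\chi_j\geq0$ supported in the interior of $B_j$ and positive along that projection. Given $\boldsymbol\gamma=(\gamma_1',\dots,\gamma_m')\in\prod_j\mathcal O_j(X)$, write $W(\gamma_j')$ over $B_j$ as a graph $r=w_j(q)$, and set
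\[
X_{\boldsymbol\gamma}=X-C\sum_j\chi_j(q)\bigl(r-w_j(q)\bigr)\,\partial_r .
\]
This is a $C^1$ vector field near $T$, equal to $X$ along each $W(\gamma_j')$. Denote by $\widehat X_0$ the field obtained from $X_0$ and $(\gamma_1,\dots,\gamma_m)$. By Theorem \ref{thm:HPS}(a), $X_{\boldsymbol\gamma}\to\widehat X_0$ in $C^1$ as $X\to X_0$, uniformly in $\boldsymbol\gamma$.

The fields $\widehat X_0$ and $X_0$ agree on $T$. For $\widehat X_0$, the normal exponent of an ergodic measure $\mu$ on $T$ is $\lambda^s(\mu)-C\int\sum_j\chi_j\,d\mu$. By Lemma \ref{lem:critical} we can fix $C>0$ so that this is smaller than both $0$ and $\lambda^u(\mu)$, for every $\mu$. By the semi-uniform ergodic theorem \cite{SS}, $T$ is then normally attracting for $\widehat X_0$. Let $V$ be the neighborhood given by Theorem \ref{thm:HPS}(b), and let $T_{\boldsymbol\gamma}$ be the resulting invariant torus of $X_{\boldsymbol\gamma}$. We require the surfaces in $\mathcal V$ to be graphs contained in $V$. Note that $T_{\boldsymbol\gamma}\in\mathcal V$ when $X$ is close enough to $X_0$.

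\emph{Each $T_{\boldsymbol\gamma}$ is a $u$-torus of $X$.} The annulus $W(\gamma_j')$ lies in $V$ and is backward invariant for $X_{\boldsymbol\gamma}$, so it is contained in $T_{\boldsymbol\gamma}$. Hence $T_{\boldsymbol\gamma}$ is the graph of $w_j$ over $B_j$, and therefore $X_{\boldsymbol\gamma}=X$ along $T_{\boldsymbol\gamma}$. Thus $T_{\boldsymbol\gamma}$ is $X$-invariant. It is transverse to $E^s$ by (P1), so it is tangent to $E^u$ by (P3).

\emph{There are no other $u$-tori in $\mathcal V$.} Let $T'\in\mathcal V$ be a $u$-torus of $X$. Near $\gamma_j$, the inverse return map on the arc $T'\cap\Sigma_j$ is $C^1$-close to the one on $T\cap\Sigma_j$. So it contracts a subarc of definite length into itself, at a rate close to the inverse of the strong eigenvalue of $\gamma_j$. Its unique fixed point is an orbit $\gamma_j'\in\mathcal O_j(X)$, and the subarc lies in the strong unstable manifold of $\gamma_j'$. Hence $T'$ coincides with $W(\gamma_j')$ over $B_j$. It follows that $T'$ is invariant for $X_{\boldsymbol\gamma}$, where $\boldsymbol\gamma=(\gamma_j')$. Since $T'\subset V$, we get $T'=T_{\boldsymbol\gamma}$. The argument also shows that $T'$ determines $\boldsymbol\gamma$.

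\emph{The indices.} The points of $T_{\boldsymbol\gamma}$ over $B_j$ are backward asymptotic to $\gamma_j'$. So any closed orbit in $T_{\boldsymbol\gamma}$ other than $\gamma_1',\dots,\gamma_m'$ avoids the supports of the $\chi_j$. Its normal exponent is then the same for $X$ and for $X_{\boldsymbol\gamma}$, and hence negative. Each $\gamma_j'$ is either critical or a saddle, and in the second case $-i(\gamma_j')=1$. Therefore $\ind T_{\boldsymbol\gamma}=\prod_j(-i(\gamma_j'))$. Summing over $\boldsymbol\gamma$ and using \eqref{eq:fix} gives $\ind T$.
\end{proof}

\subsection{Homotopy invariance}

\begin{theorem}\label{thm:count}
Let $\mathfrak a$ be an isotopy class of compact submanifolds of codimension $0$ in $M$, or any union of such classes. A tame field in $\PA(M)$ has finitely many dead ends. There is a unique locally constant function $n(\,\cdot\,,\mathfrak a):\PA(M)\to\Z$ such that, for tame $X$,
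\[
n(X,\mathfrak a)=\sum_{A\in\mathfrak a\text{ dead end of }X}\ind A .
\]
If $n(X,\mathfrak a)\neq0$ then $X$ has a dead end in $\mathfrak a$, whether or not $X$ is tame.
\end{theorem}

\begin{proof}
Let $X_0$ be tame. Its set of dead ends is compact by Lemma \ref{lem:compact} and discrete by Proposition \ref{prop:local}, so it is finite.

By Lemma \ref{lem:compact} again, every dead end of a nearby tame field $X$ is $C^1$-close, and hence isotopic, to a dead end $A$ of $X_0$. The dead ends near $A$ correspond to the choices of one $u$-torus near each component of $\partial A$. By Proposition \ref{prop:local} their indices add up to $\ind A$. So the displayed sum is locally constant on the set of tame fields.

Now let two tame fields be joined by a path in $\PA(M)$. By Theorem \ref{thm:generic} and (P1), we can approximate it by a path of tame fields in $\PA(M)$. The sum is constant along the new path, and at each endpoint it agrees with the sum for the given field. Since $\PA(M)$ is locally path-connected and tame fields are dense, the sum extends uniquely to a locally constant function. The last assertion follows by approximating $X$ with tame fields and applying Lemma \ref{lem:compact}.
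\end{proof}

Let $\mathfrak s$ be the set of all solid tori in $M$. For a bi-contact structure supporting $X$ we put
\[
n(\xi_-,\xi_+)=n(X,\mathfrak s).
\]
This integer is invariant under homotopies and under diffeomorphisms.

\section{Creating invariant tori}\label{sec:create}

In this section we lower $n(\xi_-,\xi_+)$ by one through a local modification. In the local models we regard a bi-contact structure as an unordered pair of plane fields. The signs and coorientations are inherited from $M$ when the model is inserted.

\subsection{Blocks and gluing}
Our building blocks are the vector fields on $\R^2\times\NS^1$ of the form
\[
Y=\sigma\partial_z+f_1(x)\partial_x+f_2(y)\partial_y,\qquad \sigma=\pm1,\qquad \sup f_1'<\inf f_2'.
\]
The forms $\theta^s=dx-\sigma f_1\,dz$ and $\theta^u=dy-\sigma f_2\,dz$ vanish on $Y$. They satisfy $\mathcal L_Y\theta^s=f_1'\theta^s$ and $\mathcal L_Y\theta^u=f_2'\theta^u$. Hence, for each $\delta>0$, the pair
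\[
\B_\delta(Y)=\{\ker(\theta^s+\delta\theta^u),\ \ker(\theta^s-\delta\theta^u)\}
\]
is a bi-contact structure supporting $Y$. The forward flow shrinks its unstable cone to $E^u=\ker\theta^s$, and the backward flow shrinks its stable cone to $E^s=\ker\theta^u$.

We glue blocks by the following form of a standard argument; compare \cite{FW,BBY,BBP,HozPlugs}.

\begin{lemma}\label{lem:glue}
Let $X$ be a smooth complete vector field on a manifold $M_1\cup_TM_2$. Assume that $X$ is transverse to the torus $T$ and points into $M_2$, and that $\B^i$ supports $X$ on $M_i$. Suppose that along $T$, as $t\to+\infty$, the unstable cones of $\phi^t_*\B^1$ shrink uniformly to a plane field $E^u$ and the stable cones of $\phi^{-t}_*\B^2$ shrink uniformly to a plane field $E^s$ transverse to $E^u$.

Then, for large $t$, the field $X$ is supported by a bi-contact structure equal to $\phi^t_*\B^1$ on $M_1$ and to $\phi^{-t}_*\B^2$ on $M_2$ minus a collar of $T$. It can be chosen $\NS^1$-invariant if all the data are.
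\end{lemma}

\begin{proof}
Take a collar $T\times[0,1]\subset M_2$ on which $X=\partial_s$. A supporting bi-contact structure on it is a family of arcs $I(q,s)\subset\mathbb P(T_qT)$ whose two endpoints move outwards with nonzero speed as $s$ grows. For large $t$, the arc of $\phi^t_*\B^1$ at $s=0$ is a small neighborhood of $E^u$. The arc of $\phi^{-t}_*\B^2$ at $s=1$ is the complement of a small neighborhood of $E^s$. So the first arc lies in the interior of the second, and we interpolate the endpoints monotonically.
\end{proof}

\subsection{Standard sinks}
For $\lambda>\nu>0$ consider the block
\[
L=\partial_z-\lambda x\,\partial_x-\nu y\,\partial_y,\qquad \theta^s=dx+\lambda x\,dz,\qquad \theta^u=dy+\nu y\,dz.
\]
From now until the end of the section we write $r=\sqrt{x^2+y^2}$. A \emph{standard sink} of a bi-contact structure supporting $X$ is a closed orbit with tubular coordinates in which $X=L$ and the structure is $\B_\delta(L)$, for some $\lambda,\nu,\delta$.

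Dilations of $\R^2$ preserve $L$ and $\B_\delta(L)$. The time $t$ flow multiplies $\delta$ by $e^{-(\lambda-\nu)t}$. Therefore $\delta$ can be changed at will, by an isotopy supported in any given neighborhood of the sink. Indeed, apply the diffeomorphism $p\mapsto\phi^{\tau(p)}(p)$, where $\tau=\tau(r)$ has small support, equals a prescribed constant near $r=0$, and satisfies $\lambda r|\tau'|<1$. The new structure still supports $X$.

The next lemma is a version of the derived-from-Anosov modification; see \cite{FW,BBP}.

\begin{lemma}\label{lem:sink}
Every bi-contact structure on $M$ is homotopic to one that supports a tame vector field and has a standard sink.
\end{lemma}

\begin{proof}
Smooth $C^1$-small changes of the supported field $X$ are allowed. By Pugh's closing lemma \cite{PR} and a further perturbation, we may assume that $X$ is smooth and has a closed orbit $\gamma$. Its eigenvalues are positive and distinct. After rescaling $X$, there are tubular coordinates with $dz(X)=1$ and
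\[
X=\partial_z+\ell_1x\,\partial_x+\ell_2y\,\partial_y+O(r^2),\qquad \ell_1<\ell_2 .
\]
Removing the remainder near $\gamma$ is a $C^1$-small change.

Fix $C>\max\{0,\ell_2\}$ and let $R=x\partial_x+y\partial_y$. Let $\chi(r)\in[0,1]$ be a cutoff function equal to $1$ near $0$, supported in $r<\varepsilon$, and with $|r\chi'|\leq\varepsilon$. For $t\in[0,C]$ the forms $\alpha^t_\pm=\alpha_\pm+t\chi\,\alpha_\pm(R)\,dz$ vanish on $X-t\chi R$. They satisfy
\[
\alpha^t_\pm=\alpha_\pm+O(\varepsilon),\qquad d\alpha^t_\pm=d\alpha_\pm+t\chi\,\alpha_\pm\wedge dz+O(\varepsilon).
\]
Hence $\alpha^t_\pm\wedge d\alpha^t_\pm=\alpha_\pm\wedge d\alpha_\pm+O(\varepsilon)$, and for small $\varepsilon$ we have a homotopy of bi-contact structures. At $t=C$ the supported field equals $L$ on a solid torus $U_0=\{r\leq r_0\}$, with $\lambda=C-\ell_1$ and $\nu=C-\ell_2$.

Approximate this field by one whose closed orbits are hyperbolic, and interpolate back to $L$ inside $U_0$. All orbits entering $U_0$ still converge to $\gamma$, so the result is tame. Finally, apply Lemma \ref{lem:glue} with $M_2$ a smaller solid torus around $\gamma$ and $\B^2=\B_1(L)$. This makes $\gamma$ a standard sink. By Theorem \ref{thm:dictionary} it does not change the homotopy class.
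\end{proof}

\subsection{The plug}\label{sec:plug}
Fix $\lambda>\nu>0$. Let $a$ and $b$ be smooth functions on $\R$ with bounded derivatives, whose zeros are exactly $0,2,3$ and are simple. We require that
\[
a(x)=\lambda x\ \text{ on }[-1,1],\qquad b(y)=\nu y\ \text{ near }0,\qquad \sup b'<\lambda .
\]
Choose $K>\sup a'$ and consider the blocks
\[
Y^-=-\partial_z+a(x)\partial_x+Ky\,\partial_y,\qquad Y^+=\partial_z-\lambda x\,\partial_x-b(y)\partial_y .
\]
Restrict them to $D^\pm\times\NS^1$, where $D^\pm$ are large round disks centered at the origin. Then $Y^-$ points outwards along the boundary and $Y^+$ points inwards. The closed orbits are the fibers over the following points, and we use the same names for the points and the orbits:
\[
\begin{array}{lll}
\text{in }D^-: & \text{sources } p_0=(0,0),\ p_1=(3,0), & \text{saddle } c=(2,0);\\
\text{in }D^+: & \text{sinks } q_0=(0,0),\ q_1=(0,3), & \text{saddle } e=(0,2).
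\end{array}
\]

The vertical lines through $p_0,c,p_1$ meet $\partial D^-$ in six \emph{marked points}. We label each by the point its line passes through. In cyclic order the labels are $p_0,c,p_1,p_1,c,p_0$. Similarly, the horizontal lines through $q_0,e,q_1$ give six marked points on $\partial D^+$, labeled $q_0,e,q_1,q_1,e,q_0$. Identify $\partial D^-$ with $\partial D^+$ by a diffeomorphism that puts the twelve points in the cyclic order of the middle row below.
\begin{equation}\label{eq:order}
\begin{array}{c|cccccccccccc}
\text{position}&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\text{label}&p_0&q_0&e&c&p_1&q_1&p_1&q_1&e&c&p_0&q_0\\
\text{sign}&+&-&+&-&+&-&+&-&+&-&+&-
\end{array}
\end{equation}

\emph{First gluing.} Consider the foliations induced on the boundary torus by $E^u=\ker(dx+a\,dz)$ and by $E^s=\ker(dy+b\,dz)$. Over a marked point exactly one of them is tangent to $\partial_z$. Over an interval between consecutive marked points, their leaves are the translates of the graphs of
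\[
\Psi^u=-\int\frac{dx}{a(x)}\qquad\text{and}\qquad\Psi^s=-\int\frac{dy}{b(y)} .
\]
The function $\Psi^u-\Psi^s$ diverges logarithmically at each marked point, with the sign shown in \eqref{eq:order}. These signs alternate. So there is a smooth real function $\psi$ on the circle, vanishing near the marked points, such that
\[
\Psi=\Psi^u+\psi-\Psi^s
\]
has no critical points. It is alternately decreasing and increasing on the twelve intervals.

Glue the blocks by $(q,z)\mapsto(q,z+\psi(q))$, using flow collars to define the smooth structure. The two foliations are now transverse. By Lemma \ref{lem:glue}, the resulting vector field on $\NS^2\times\NS^1$ is supported by an invariant bi-contact structure.

\emph{Second gluing.} Remove the solid torus $\{r<1\}$ around $p_0$. In its place glue, by the identity, the region $\{r\geq1\}$ of $\R^2\times\NS^1$ with the field $L$. On the torus $\{r=1\}$ the unstable plane fields of $L$ and $Y^-$ are both $\ker(dx+\lambda x\,dz)$. This plane field is transverse to the stable plane field of the flow on $\NS^2\times\NS^1$, so Lemma \ref{lem:glue} applies again. Since $\psi$ is real valued, the new manifold is equivariantly diffeomorphic to $\R^2\times\NS^1$, by a diffeomorphism that is the identity on $\{r\geq1\}$.

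We obtain an invariant vector field $P$ on $\R^2\times\NS^1$ and an invariant bi-contact structure $\mathcal P$ supporting it. On $\{r\geq1\}$ they equal $L$ and $\B_\delta(L)$, for some $\delta>0$. We call $(P,\mathcal P)$ the \emph{plug}. Its closed orbits are $p_1,c,e,q_0,q_1$. They are hyperbolic, and $q_0$ is a standard sink. The orbits that used to come from $p_0$ now come from infinity.

The following properties of the flow are read from \eqref{eq:order}. By the two \emph{sides} of $q_0$ or $q_1$ we mean the two sides of the horizontal line through it.
\begin{enumerate}[label=(D\arabic*)]
\item Positions $5$ and $7$ lie in $\{2<y<3\}$ and $\{y>3\}$. So the two branches of the strong unstable manifold of $p_1$ converge to $q_1$ from opposite sides.
\item The arc $\{y>3\}\cap\partial D^+$ runs from position $6$ to position $8$ and lies in $\{x>2\}\cap\partial D^-$. So every orbit reaching $q_1$ from the side $y>3$ comes from $p_1$.
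\item Each of $c$ and $e$ has a branch of its unstable manifold converging to $q_1$. For $c$ it is the branch through position $4$.
\item Positions $1$ and $11$ lie in $\{y<0\}$ and $\{0<y<2\}$. So the orbits through the two circles $\{r=1,\ x=0\}$ converge to $q_0$ from opposite sides.
\end{enumerate}

\begin{lemma}\label{lem:plugcontact}
The structure $\mathcal P$ is formally homotopic to $\B_\delta(L)$ with compact support. One of its contact structures is isotopic, with compact support, to the corresponding one of $\B_\delta(L)$. The other is overtwisted in the complement of $q_0$.
\end{lemma}

\begin{proof}
Two invariant framings that agree outside a compact set differ by an element of $\pi_2(\SO(3))=0$. This proves the first claim.

We now compute the two dividing sets. Both contain the five zeros of the projection of $P$ to $\R^2$. Over any other projected orbit, $\partial_z$ defines a nonzero flow-invariant section of $N$. If the orbit passes through a marked point or misses the gluing circle $\partial D^+$, this section lies in $N^u$ or in $N^s$, and the orbit misses both dividing sets. Otherwise the section lies in the stable cone in the far past and in the unstable cone in the far future. The orbit then crosses the union of the dividing sets exactly once, transversally.

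So each of the twelve bands of orbits between consecutive marked points contains exactly one open dividing arc. We claim that this arc joins the two points named by the ends of the band, with $p_0$ standing for infinity. Let an orbit approach a marked point of $\partial D^-$. There $\partial_z$ lies in the unstable cone, so the crossing happens earlier. It leaves every compact piece of the limit orbits, because these miss the dividing sets. For the labels $p_0$ and $p_1$ this proves the claim. For the label $c$, note in addition that $\partial_z$ lies in the stable cone along the stable manifold of $c$, so the crossing happens after the orbit has followed that manifold. The marked points of $\partial D^+$ are treated by reversing time.

The dividing set to which an arc belongs is determined by the cyclic order of $\partial_z$, $E^s$ and $E^u$, that is, by the sign of $d\Psi$. Hence it alternates from band to band. The bands $(2,3),(4,5),\dots,(12,1)$ give the single line
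\[
\infty - c - p_1 - q_1 - e - q_0 - \infty .
\]
The bands $(1,2),(3,4),\dots,(11,12)$ give a line through $q_0$, a circle through $c$ and $e$, and a circle through $p_1$ and $q_1$. Each dividing set of $\B_\delta(L)$ is a straight line, so Lemma \ref{lem:invariant} completes the proof.
\end{proof}

By (D1), the closure $T_0$ of the strong unstable manifold of $p_1$ is the product of $\NS^1$ with a simple closed curve through $p_1$ and $q_1$. Since $b'(3)<\lambda$, the tangent lines of both branches converge at $q_1$ to the $y$-direction. So $T_0$ is a $C^1$ torus tangent to $E^u$. Its only critical orbit is the source $p_1$, and therefore
\begin{equation}\label{eq:T0}
\ind T_0=-1 .
\end{equation}

Two symmetries of $(L,\B_\delta(L))$ allow us to fix signs. The reflection $y\mapsto-y$ exchanges the two contact structures. The half-turn $(x,y)\mapsto(-x,-y)$ preserves each of them and reverses the coorientation of $E^u$. So, given an orientation and a coorientation of $E^u$ on $\{r\geq1\}$, we may replace the plug by a symmetric copy and assume that
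\begin{itemize}
\item the overtwisted structure in Lemma \ref{lem:plugcontact} is the positive one;
\item the coorientation of $E^u$ points into the solid torus bounded by $T_0$.
\end{itemize}

\subsection{Inserting the plug}

\begin{theorem}\label{thm:insertion}
Let $(\xi_-,\xi_+)$ support a tame field $X$ and have a standard sink $\gamma$. There is a bi-contact structure $(\xi_-',\xi_+')$, equal to $(\xi_-,\xi_+)$ outside any given neighborhood of $\gamma$, such that
\begin{enumerate}[label=(\roman*)]
\item it supports a tame field $X'$ and has a standard sink $\gamma'$;
\item it is formally homotopic to $(\xi_-,\xi_+)$, the structure $\xi_-'$ is isotopic to $\xi_-$, and $\xi_+'$ has an overtwisted disk disjoint from $\gamma'$;
\item $n(\xi_-',\xi_+')=n(\xi_-,\xi_+)-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the plug with the same $\lambda,\nu$ as the sink. Adjust $\delta$ near $\gamma$ so that it matches the plug. By (D4) there is $\eta\in(0,1)$ such that the orbits of $P$ through the two annuli
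\[
R_\pm=\{r=1,\ |x|<\eta,\ \pm y>0\}
\]
converge to $q_0$ from opposite sides. The orbits of $L$ through $R_\pm$ converge to $\gamma$ from opposite sides of $\{y=0\}$.

Near $\gamma$ the unstable plane field of $X$ is the kernel of $\omega=\theta^s+f\theta^u$, where $f$ is continuous and vanishes on $\gamma$. After dilating the coordinates, we may assume that they cover the solid torus $U=\{r\leq1\}$, together with the compact supports and an overtwisted disk given by Lemma \ref{lem:plugcontact}. We may also assume that $f$ is so small on $\partial U$ that
\begin{itemize}
\item $\omega(\partial_z)=\lambda x+f\nu y$ has the sign of $x$ outside $R_-\cup R_+$;
\item $\omega$ does not vanish on the meridian direction in $R_-\cup R_+$.
\end{itemize}
Replace $(L,\B_\delta(L))$ by $(P,\mathcal P)$ on $U$, and put $\gamma'=q_0$. Property (ii) follows from Lemma \ref{lem:plugcontact}. The closed orbits of $X'$ are those of the plug and those of $X$ other than $\gamma$, which gives (i). To prove (iii) we compare the $u$-tori of $X$ and $X'$. No orbit leaves $U$, so by (P2) the two fields have the same $E^u$ outside the interior of $U$.

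\emph{The $u$-tori of $X'$ inside $U$.} Let $T$ be a $u$-torus of $X'$. If $T$ contains $p_1$, it contains the strong unstable manifold of $p_1$, and so $T=T_0$. If $T$ contains $q_1$, it is tangent there to the $y$-direction and has points with $y>3$. It then contains $p_1$ by (D2). If $T$ contained $c$ or $e$, it would contain the unstable manifold of that saddle, and hence $q_1$ by (D3). This would give $T=T_0$, which contains no saddle. Thus, if $T\neq T_0$, every orbit in $T\cap U$ other than $\gamma'$ enters through $\partial U$ and converges to $\gamma'$. The same holds for every $u$-torus of $X$, with $\gamma$ in place of $\gamma'$.

\emph{Closed curves on $\partial U$.} Let $\ell\subset\partial U$ be an embedded closed curve tangent to $E^u$, oriented by means of $\omega$. It crosses the $\NS^1$-fibers with $x\geq\eta$ only in one direction, and those with $x\leq-\eta$ only in the opposite direction. All fibers are homologous, so $\ell$ crosses none of these. Hence $\ell$ lies in $R_-$ or in $R_+$. There it is transverse to the meridians, so it is a graph over $z$.

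\emph{Filling in the curves.} For either flow, the forward orbits of such a curve $\ell$ form a cylinder tangent to $E^u$ that converges to the sink $\gamma$ or $\gamma'$. Use the linear coordinates of that sink, and suppose that the cylinder arrives from the side $y>0$. For small $\varepsilon$ it meets each level $\{y=y_0\}$, $0<y_0\leq\varepsilon$, in an embedded closed curve transverse to $\partial_x$. So the end of the cylinder is a graph $x=w(y,z)$, with $w\to0$ as $y\to0$. The differential of $w$ extends continuously to $y=0$, because $E^u$ is continuous.

It follows that a curve in $R_-$ and a curve in $R_+$ always bound a $C^1$ annulus in $U$ tangent to $E^u$, formed by their two cylinders and the sink. Conversely, a $u$-torus through the sink is a graph over $(y,z)$ near it, so it contains exactly one cylinder on each side. By the previous steps, every $u$-torus other than $T_0$ either misses $U$ or meets it in exactly one such annulus.

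\emph{Conclusion.} Exchanging the annulus of $X$ for the annulus of $X'$ with the same boundary gives a bijection between the $u$-tori of $X$ and the $u$-tori of $X'$ other than $T_0$. It preserves indices, since all the critical orbits of these tori lie outside $U$. It also preserves cooriented isotopy classes. Indeed, a properly embedded annulus in a solid torus whose boundary consists of two longitudes is parallel to both boundary annuli, so it is unique up to isotopy relative to its boundary.

The only additional dead end of $X'$ that is a solid torus is therefore the one bounded by $T_0$. Now (iii) follows from \eqref{eq:T0}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:sink} and Gray stability, we may assume that $(\xi^0_-,\xi^0_+)$ supports a tame field and has a standard sink. Define $(\xi^{k+1}_-,\xi^{k+1}_+)$ by applying Theorem \ref{thm:insertion} to $(\xi^k_-,\xi^k_+)$. After the first step, fix an overtwisted disk of $\xi^1_+$ disjoint from the new sink, and perform all later modifications away from it.

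Property (i) follows from Theorem \ref{thm:insertion}(ii). The plane fields $\xi^k_+$, $k\geq0$, are all homotopic, and for $k\geq1$ they contain the fixed overtwisted disk. Homotopic overtwisted contact structures on a closed $3$-manifold are isotopic \cite{El89}, and this gives (ii). Finally,
\[
n(\xi^k_-,\xi^k_+)=n(\xi^0_-,\xi^0_+)-k .
\]
Since $n$ is invariant under homotopies and diffeomorphisms by Theorem \ref{thm:count}, this gives (iii). \qed

\section{Applications}\label{sec:applications}

We finish with the three corollaries stated in the introduction.

\subsection{Proof of Corollary \ref{cor:formal}}
A pair of transverse cooriented plane fields extends to a triple with trivial common intersection. By \cite[Theorem 1.1]{ADN}, such a triple is homotopic, through such triples, to a triple of smooth foliations. These foliations have zero Euler class, so none of them is the foliation of $\NS^2\times\NS^1$ by spheres. By \cite{ET} the first two can be $C^0$-approximated by a negative and a positive contact structure. Hence, as observed in \cite{ADN}, the given formal class contains a bi-contact structure.

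Apply Theorem \ref{thm:main} with the orientation of $M$ reversed. This gives a bi-contact structure in the same formal class whose negative contact structure is overtwisted. Applying Theorem \ref{thm:main} to it with the original orientation gives the required family. \qed

\subsection{Proof of Corollary \ref{cor:tight}}
We use the $\T^2$-invariant models of \cite{Mit,ET,Noda}. Let $\beta_1,\beta_2$ be a basis of constant $1$-forms on $\T^2$ whose kernels are irrational, and let $v_1,v_2$ be the dual basis. Write $\T^3=\T^2\times\R/2\pi\Z$, with last coordinate $r$, and orient it by $\beta_1\wedge\beta_2\wedge dr$. For an integer $m\geq1$ and a function $h(r)$ put
\[
\alpha_-=\cos(mr)\beta_1+\sin(mr)\beta_2,\qquad \alpha_+=\cos(mr)\beta_1-\sin(mr)\beta_2+h\,dr .
\]
For every $h$ these are a negative and a positive contact form. By Gray stability their isotopy classes depend only on $m$. They are those of the standard tight contact structures on $\T^3$.

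Let $r_j=j\pi/2m$ for $j\in\Z/4m\Z$. The two structures are transverse if and only if $h(r_j)\neq0$ for all $j$. In that case they support
\[
X=h\bigl(-\sin(mr)\,v_1+\cos(mr)\,v_2\bigr)+\sin(2mr)\,\partial_r .
\]
The tori $T_j=\{r=r_j\}$ carry minimal linear flows. They are attracting for odd $j$ and repelling for even $j$, and every other orbit runs from a repelling torus to an attracting one. So $X$ has no closed orbits and is tame. Every closed invariant surface contains some $T_j$. Hence the $u$-tori are exactly the $2m$ tori $T_j$ with $j$ odd, and each has index $1$.

For odd $j$ we have $\alpha_++\alpha_-=h\,dr$ along $T_j$, so $E^u$ is cooriented there by $h(r_j)\,dr$. Suppose that $h(r_j)<0$ for exactly $k$ odd values of $j$. The dead ends diffeomorphic to $\T^2\times[0,1]$ correspond to the pairs of $u$-tori with opposite coorientations. Their count is $k(2m-k)$. By Theorem \ref{thm:count}, the values $k=0,\dots,m$ give $m+1$ pairwise non-homotopic bi-contact structures.

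Their framings are $\T^2$-invariant, so they are described by loops in $\SO(3)$ and fall into at most two formal classes. Taking $m=2N$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:anosov}}
Reversing time if necessary, assume that $N^s$ is uniformly contracted and that $T$ is a separating $u$-torus. One side of $T$ is a dead end; let $\mathfrak a$ be its isotopy class. The torus $T$ is normally attracting. By Theorem \ref{thm:HPS}(b) and (P3), every tame field near $X$ therefore has a dead end in $\mathfrak a$.

Uniform contraction of $N^s$ is an open condition. So such a field has no critical orbits, and all its dead ends have index $1$. Thus $n(X,\mathfrak a)>0$. By Theorem \ref{thm:count}, every field joined to $X$ through projectively Anosov fields has a $u$-torus. An Anosov flow has none, because it would expand the area of this invariant torus. \qed

\end{document}
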